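# Two-sided supremum estimates and initial traces for nonlocal parabolic equations of $p$-Laplace type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study parabolic equations modeled on the fractional $p$-Laplacian, $p>2$, with measurable time-dependent kernels. We show that the interior term in Strömqvist's local boundedness theorem, and in its later refinements, can be deleted. We then replace the additive constant by an explicit nonlinear potential of the data at a single time, and prove a matching lower bound. As a consequence, every nonnegative solution on $\mathbb R^n\times(0,T)$ is pointwise comparable to the potential of its initial trace. We characterize exactly the measures that occur as initial traces.

## 1. Introduction

Throughout, $n\ge1$, $0<s<1$, $p>2$, and
$$\alpha=sp,\qquad N=n+\alpha,\qquad a=\frac{\alpha}{p-2},\qquad \lambda=n(p-2)+\alpha .$$
Thus $\alpha+a=a(p-1)$ and $\lambda=(p-2)(n+a)$. We consider
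$$\partial_tu+\mathrm{P.V.}\!\int_{\mathbb R^n}|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)K(x,y,t)\,dy=0, \tag{1.1}$$
where $K$ is measurable, symmetric in $x,y$, and $\Lambda^{-1}\le |x-y|^NK\le\Lambda$.

Constants $c,C$, and those implicit in $\asymp$, depend only on $n,s,p,\Lambda$. For $\frac12\le\theta<1$, $C_\theta$ denotes a constant of the form $C(1-\theta)^{-C}$. Measures are nonnegative Radon measures, and suprema and infima of functions are essential.

### Known results

Let $Q=B_R\times(t_0-T_0,t_0)$ and $\theta Q=B_{\theta R}\times(t_0-\theta^\alpha T_0,t_0)$. Strömqvist [St, Theorem 1.1] proved that a nonnegative subsolution in $2Q$ satisfies
$$\sup_{\theta Q}u\le C_\theta\left[\Big(\frac{R^\alpha}{T_0}\Big)^{\frac1{p-2}}+T_0\sup_t\int_{|y|>\theta R}\frac{u_+^{p-1}}{|y|^N}dy+\frac{T_0}{R^\alpha}\Big(\sup_t\frac1{|B_R|}\int_{B_R}u\Big)^{p-1}\right]. \tag{1.2}$$

Ding, Zhang and Zhou [DZZ] treated further exponents and source terms. Byun and Kim [BK] weakened the supremum in time in the tail. A tail that is only integrable in time was reached by Kassmann and Weidner [KW] for $p=2$, and by Kumagai, Wang and Zhang [KWZ] for general $p$.

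The best estimate I know for $p>2$ is due to Savchenko, Skrypnik and Yevgenieva [SSY, Proposition 1.4]. For $sp<n$ it states that
$$\sup_{B_{R/2}\times(t_0-T_0/2,\,t_0)}u\le C\left[\Big(\frac{R^\alpha}{T_0}\Big)^{\frac1{p-2}}+\int_{t_0-T_0}^{t_0}\int_{\mathbb R^n}\frac{u_+^{p-1}}{(R+|y|)^N}\,dy\,dt\right]. \tag{1.3}$$
Intrinsic Harnack inequalities, and lower bounds by the integral in (1.3), were proved by Prasad [P], in [SSY], and by Cassanello, De Filippis and Stanko [CDS]. See also the work of Liao described in [SSY].

All these upper bounds involve the unknown solution throughout the cylinder in which it is being estimated.

For the Cauchy problem with $K=|x-y|^{-N}$, Vázquez [V] constructed the fundamental solution and determined its decay. He raised the questions of initial traces and of the optimal class of growing data [V, §12.3]. The answers are known for the fractional heat equation [BPSV, BSV] and for the local $p$-Laplacian [DH].

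### New results

For a measure $\mu$ define, with $\sup\emptyset=0$,
$$\rho_\mu(y,t)=\sup\{r>0:\ t\,\mu(B_r(y))^{p-2}>r^\lambda\},\qquad 
U_\mu(x,t)=\int\frac{\rho_\mu(y,t)^\alpha}{(\rho_\mu(y,t)+|x-y|)^{N}}\,d\mu(y).$$
The function $\rho_\mu(\cdot,t)$ is lower semicontinuous. Call $\mu$ **admissible** if
$$\int\frac{\rho_\mu(y,1)^\alpha}{(1+|y|)^N}\,d\mu(y)<\infty. \tag{1.4}$$
Finite measures are admissible, and we show in Section 5 that
$$U_\mu(x,t)\le C\,\mu(\mathbb R^n)^{\alpha/\lambda}\,t^{-n/\lambda}. \tag{1.5}$$

**Theorem 1.** *Let $\frac12\le\theta<1$, $R>0$ and $0<t<T$. Let $\mu$ be a finite measure carried by $B_R$. Put*
$$H=\Big(\frac{R^\alpha}{t}\Big)^{\frac1{p-2}},\qquad \mathcal T=\int_0^t\int_{|y|>\theta R}\frac{u_+(y,\tau)^{p-1}}{|y|^N}\,dy\,d\tau .$$

**(a)** *Every subsolution $u$ in $B_R\times(0,T)$, of any sign, satisfies*
$$u(\cdot,t)\le C_\theta\,(H+\mathcal T)\quad\text{a.e. in }B_{\theta R}.$$

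**(b)** *Suppose also that $u_+\in L^{p-1}(B_R\times(0,t))$, and that $\limsup_{\tau\downarrow0}\int u_+(\cdot,\tau)\varphi\le\int\varphi\,d\mu$ for all $0\le\varphi\in C_c(B_R)$. Then*
$$u(\cdot,t)\le C_\theta\big(\min\{U_\mu(\cdot,t),H\}+\mathcal T\big)\quad\text{a.e. in }B_{\theta R}.$$

**(c)** *Let $u\ge0$ on $\mathbb R^n\times(0,T)$ be a supersolution in $B_{2R}\times(0,T)$. Suppose that $\liminf_{\tau\downarrow0}\int u(\cdot,\tau)\varphi\ge\int\varphi\,d\mu$ for all $0\le\varphi\in C_c(B_{2R})$. Then*
$$u(\cdot,t)\ge c\,\min\{U_\mu(\cdot,t)+\mathcal T,\ H\}\quad\text{a.e. in }B_R.$$

Part (a) deletes the last term of (1.2) and the interior part of the integral in (1.3). For a nonnegative solution satisfying the hypotheses of both (b) and (c), we get
$$\min\{u,H\}\asymp_\theta\min\{U_\mu+\mathcal T,H\}\quad\text{in }B_{\theta R}.$$
So below the height $H$, estimate (b) is sharp up to a constant for each such solution and at almost every point.

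Applying (b) with $\mu=u_+(\cdot,t_0-T_0)\mathbf 1_{B_R}\,dx$ and using (1.5) gives the following direct improvement of (1.2).

**Corollary 2.** *Every subsolution in $2Q$ satisfies*
$$\sup_{\theta Q}u\le C_\theta\min\left\{\Big(\frac{R^\alpha}{T_0}\Big)^{\frac1{p-2}},\ T_0^{-\frac n\lambda}\Big(\int_{B_R}u_+(\cdot,t_0-T_0)\Big)^{\frac\alpha\lambda}\right\}+C_\theta\int_{t_0-T_0}^{t_0}\int_{|y|>\theta R}\frac{u_+^{p-1}}{|y|^N}\,dy\,dt .$$

Letting $R\to\infty$ removes both $H$ and $\mathcal T$.

**Theorem 3.** **(a)** *Let $u\ge0$ be a solution in $\mathbb R^n\times(0,T)$. As $t\downarrow0$, $u(\cdot,t)$ converges vaguely to an admissible measure $\mu$, and for every $t\in(0,T)$,*
$$C^{-1}U_\mu(\cdot,t)\le u(\cdot,t)\le C\,U_\mu(\cdot,t)\quad\text{a.e. in }\mathbb R^n.$$
**(b)** *Conversely, let $K$ be given for all $t>0$. Every admissible measure is the initial trace of a nonnegative solution in $\mathbb R^n\times(0,\infty)$.*

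This answers the two questions of [V] for nonnegative solutions and all measurable kernels. Uniqueness is not claimed, although any two solutions with the same trace are comparable.

For $\mu=M\delta_0$ the theorem gives
$$u\asymp M\rho^\alpha(\rho+|x|)^{-N},\qquad \rho=(M^{p-2}t)^{1/\lambda},$$
which extends the bounds of [V] to measurable kernels. Formally setting $p=2$ gives $\rho_\mu=t^{1/\alpha}$ and the heat kernel bounds of Chen and Kumagai [CK].

**Example.** In contrast with the local equation [DH], existence is not decided by the growth of $\mu(B_R)$. Take
$$\frac{\alpha a}{N+a}<b<\frac{\alpha a}{\alpha+a}=\frac\alpha{p-1},\qquad \mu_1=|y|^b\,dy,\qquad \mu_2=\sum_{i\ge1}2^{i(n+b)}\delta_{2^ie_1}.$$
Both measures satisfy $\mu_j(B_R)\asymp R^{n+b}$ for large $R$. Since $\rho_{\mu_1}(y,1)\le C(1+|y|)^{b/a}$, the measure $\mu_1$ is admissible. Since $\rho_{\mu_2}(2^ie_1,1)\ge2^{i(n+b)/(n+a)}$, the measure $\mu_2$ is not.

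The main new tool is Lemma 5.1. It sums estimates made at a different intrinsic scale around each point, with no loss. The other ingredients are time-dependent truncation levels, as in [KW, KWZ, CDS], and bounded test functions in the manner of Boccardo and Gallouët [BG].

## 2. Preliminaries

Write
$$\mathcal E_t(u,\varphi)=\frac12\iint|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))K\,dx\,dy .$$
We use the standard notion of weak solution. For an open interval $I$, a *subsolution* in $\Omega\times I$ is a function $u$ on $\mathbb R^n\times I$ such that
$$u\in C(I;L^2_{\rm loc}(\Omega))\cap L^p_{\rm loc}(I;W^{s,p}_{\rm loc}(\Omega)),\qquad \int\frac{|u(y,\cdot)|^{p-1}}{(1+|y|)^{N}}dy\in L^1_{\rm loc}(I),$$
and $-\iint u\,\partial_t\varphi+\int\mathcal E_t(u,\varphi)\,dt\le0$ for all $0\le\varphi\in C_c^\infty(\Omega\times I)$. We call $u$ a *supersolution* if $-u$ is a subsolution, and a *solution* if it is both.

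**Scaling.** To *rescale with $(x_0,r,k)$* means to pass to
$$\tilde u(x,t)=k^{-1}u(x_0+rx,\ t_0+r^\alpha k^{2-p}t)$$
for a suitable $t_0$. This preserves the class of equations. A time interval of length $\tau$ becomes one of length $\tau(k/r^a)^{p-2}$. Over corresponding times,
$$\int_{B_1}\tilde u=\frac1{kr^n}\int_{B_r(x_0)}u,\qquad \iint_{B_1}\tilde u_+^{p-1}=\frac1{kr^N}\iint_{B_r(x_0)}u_+^{p-1},$$
$$\iint\frac{\tilde u_+^{p-1}}{(1+|y|)^N}=\frac1k\iint\frac{u_+^{p-1}}{(r+|y-x_0|)^N}.$$
The quantities $U_\mu$, $H$ and $\mathcal T$ all scale like $u$.

**Sobolev inequality.** Let $\kappa=\min\{\alpha/n,1/2\}$, and let $B$ be a ball with radius in $[\frac12,1]$. The embedding $W^{s,p}(B)\subset L^{p/(1-\kappa)}(B)$ and Hölder's inequality give
$$\int_B|f|^p|h|^\kappa\le C\|f\|_{W^{s,p}(B)}^p\Big(\int_B|h|\Big)^\kappa. \tag{2.1}$$

**Iteration lemma** [G, Lemma 6.1]. Suppose $F\ge0$ is bounded and $F(\sigma)\le\frac12F(\sigma')+A(\sigma'-\sigma)^{-M}$ for $\sigma_0\le\sigma<\sigma'\le\sigma_1$. Then $F(\sigma_0)\le C(M)A(\sigma_1-\sigma_0)^{-M}$.

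**Testing.** Let $\psi\ge0$ be Lipschitz, $\Psi(z)=\int_0^z\psi$, and let $\ell(t)$ be absolutely continuous. Let $0\le\phi\le1$ be Lipschitz with compact spatial support in $\Omega$. The usual regularization in time shows that a subsolution satisfies
$$\int\Psi(u-\ell)\phi^p\,dx\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\mathcal E_t\big(u,\psi(u-\ell)\phi^p\big)dt\le\int_{t_1}^{t_2}\!\!\int\big(\Psi(u-\ell)\,\partial_t\phi^p-\ell'\psi(u-\ell)\phi^p\big). \tag{2.2}$$
A supersolution satisfies the reverse inequality.

We write $\phi_x=\phi(x,t)$, similarly for other functions, and $\bar\phi=\max\{\phi_x,\phi_y\}$. For $A\ge A'\ge0$, considering the cases $\phi_x\ge\phi_y$ and $\phi_x<\phi_y$ gives
$$A\phi_x^p-A'\phi_y^p\ge(A-A')\bar\phi^p-pA\bar\phi^{p-1}(\phi_y-\phi_x)_+ . \tag{2.3}$$

Take $\psi(z)=z_+$ and $w=(u-\ell)_+$, with $\phi$ compactly supported in a ball $B\Subset\Omega$ of radius at most $1$. This gives the standard Caccioppoli inequality
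$$\begin{aligned}
&\frac12\int w^2\phi^p\Big|_{t_1}^{t_2}+c\int_{t_1}^{t_2}\!\!\iint_{B\times B}\frac{|w_x-w_y|^p\bar\phi^p}{|x-y|^N}\le C\int_{t_1}^{t_2}\!\!\int_B\big(\|\nabla\phi\|_\infty^pw^p+|\partial_t\phi|w^2\big)\\
&\qquad+\int_{t_1}^{t_2}\!\!\int_Bw_x\phi_x^p\left(\Lambda\int_{B^c}\frac{w_y^{p-1}\,dy}{|x-y|^N}-\frac1\Lambda\int_{\mathbb R^n}\frac{(u_y-\ell)_-^{p-1}\,dy}{|x-y|^N}-\ell'\right)dx\,dt .
\end{aligned} \tag{2.4}$$
Indeed, $(z-z')^{p-1}\ge z^{p-1}+|z'|^{p-1}$ for $z>0\ge z'$. This allows us to replace $u$ by $w$ in $\mathcal E_t$ and produces the term containing $(u-\ell)_-$. Pairs in $B\times B$ are then estimated by (2.3) and Young's inequality. The remaining pairs give the integral over $B^c$.

## 3. Two estimates at a fixed scale

The next proposition is essentially known. Part (a) is (1.3), and part (b) is close to [CDS, Section 3] and [P]. We include a proof that covers all $n,s$ and signed subsolutions.

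**Proposition 3.1.** *Let $0<t<T$ and $G=\int_0^t\int u_+^{p-1}(r+|y-x_0|)^{-N}dy\,d\tau$.*

(a) *If $u$ is a subsolution in $B_r(x_0)\times(0,T)$, then*
$$\sup_{B_{r/2}(x_0)}u(\cdot,t)\le C\big((r^\alpha/t)^{1/(p-2)}+G\big).$$

(b) *If $u$ is a supersolution there and $u\ge0$ on $\mathbb R^n\times(0,T)$, then*
$$\inf_{B_{r/2}(x_0)}u(\cdot,t)\ge c\min\{(r^\alpha/t)^{1/(p-2)},G\}.$$

*Proof.* Rescale so that $x_0=0$ and $r=t=1$. Put $r_j=\frac12+2^{-j-2}$ and $B^j=B_{r_j}$. Below, $\phi_j$ is a cutoff supported in $B_{(r_j+r_{j+1})/2}$ with derivatives bounded by $C2^j$, and $b>1$ denotes a constant depending only on the data.

(a) Shift the time interval to $(-1,0)$ and assume $G<\infty$. Put $f(\tau)=\int_{|y|>3/4}u_+^{p-1}|y|^{-N}dy$. We first show that, for some $\varepsilon_0>0$,
$$\int_{-1}^0\!\int_{B_1}u_+^p\le\varepsilon_0\quad\Longrightarrow\quad u\le2+C\int_{-1}^0f\quad\text{in }B_{1/2}\times(-\tfrac12,0). \tag{3.1}$$
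Let $I_j=(-r_j,0)$ and $Q_j=B^j\times I_j$. Starting from $\ell_0=0$, define inductively
$$\ell_j(t)=1-2^{-j}+C_0\int_{-1}^t\Big(f+\sum_{i<j}2^{(N+1)i}h_i\Big),\qquad w_j=(u-\ell_j)_+,\qquad h_j=\mathbf 1_{I_j}\int_{B^j}w_j^p\,dx,$$
and set $Y_j=\int h_j\,dt$. Where $w_{j+1}>0$, we have $w_i\ge2^{-i-1}$ for all $i\le j$.

Split $(B^j)^c$ into $(B^0)^c$ and the annuli $B^i\setminus B^{i+1}$, $i<j$. The $i$-th annulus has distance at least $2^{-i-5}$ from the support of $\phi_j$, and $w_{j+1}^{p-1}\le2^{i+1}w_i^p$. Hence, for $C_0$ large,
$$\Lambda\int_{(B^j)^c}\frac{w_{j+1}^{p-1}\,dy}{|x-y|^N}\le\ell_{j+1}'(t)\qquad\text{for }|x|\le\tfrac12(r_j+r_{j+1}),\ t\in I_j .$$

Use (2.4) with $\ell=\ell_{j+1}$, taking $\phi_j=1$ on $Q_{j+1}$ and $\phi_j=0$ at time $-r_j$. The last term of (2.4) is nonpositive, and $w_{j+1}^2\le2^{(j+1)(p-2)}w_j^p$. Therefore
$$\sup_{I_{j+1}}\int_{B^{j+1}}w_{j+1}^2+\int_{I_{j+1}}\|w_{j+1}\|^p_{W^{s,p}(B^{j+1})}\le Cb^jY_j .$$
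By (2.1), $\iint_{Q_{j+1}}w_{j+1}^{p+2\kappa}\le C(b^jY_j)^{1+\kappa}$. Also $|Q_{j+1}\cap\{w_{j+1}>0\}|\le2^{(j+1)p}Y_j$. Hölder's inequality now gives
$$Y_{j+1}\le Cb^jY_j^{1+\eta},\qquad \eta=\frac{p\kappa}{p+2\kappa}.$$
Fix $M\ge\max\{2^{N+2},b^{1/\eta}\}$. For small $\varepsilon_0$, induction yields $Y_j\le\varepsilon_0M^{-j}$. Hence $\ell_j\le1+C_0\int f+2C_0\varepsilon_0$ for all $j$, and (3.1) follows.

Now let $Q(\sigma)=B_\sigma\times(-\sigma,0)$ and $F(\sigma)=\sup_{Q(\sigma)}u_+$. For $\frac12\le\sigma<\sigma'\le\frac78$ put
$$d=\sigma'-\sigma,\qquad k=d^{-1/(p-2)}+\Big(\varepsilon_0^{-1}d^{-N}\iint_{Q(\sigma')}u_+^p\Big)^{1/2}.$$
For $(x,t)\in Q(\sigma)$, the cylinder $B_d(x)\times(t-d^\alpha k^{2-p},t)$ lies in $Q(\sigma')$. Rescaling with $(x,d,k)$ and applying (3.1) gives $F(\sigma)\le2k+Cd^{-N}G$. In particular $F(\frac34)<\infty$.

For $\sigma'\le\frac34$, use $\iint_{Q(\sigma')}u_+^p\le2^NF(\sigma')G$ and Young's inequality to get
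$$F(\sigma)\le\tfrac12F(\sigma')+Cd^{-C}(1+G).$$
The iteration lemma and continuity in $L^2_{\rm loc}$ prove (a).

(b) By starting from a positive time and letting it tend to zero, we may assume that $u$ is a supersolution on an open interval containing $[0,1]$. Assume $G>0$, and put
$$k=\varepsilon\min\{1,G\},\qquad f(t)=\int\frac{(u-k)_+^{p-1}}{(1+|y|)^N}dy,\qquad \ell(t)=\min\Big\{k,\ \frac1\Lambda\int_0^tf\Big\}.$$
For small $\varepsilon$ we have $\int_0^1f\ge2^{2-p}G-Ck^{p-1}\ge\Lambda k$, so $\ell(1)=k$.

Let $\ell_j=\ell-\frac k2(1-2^{-j})$ and $w_j=(\ell_j-u)_+$. Let $Z_j$ be the measure of $\{w_j>0\}\cap(B^j\times(0,1))$. Then $0\le w_j\le k$ everywhere and $w_j(\cdot,0)=0$.

Apply (2.4) to $-u$ with level $-\ell_j$ and a time-independent $\phi_j$ equal to $1$ on $B^{j+1}$. The last two terms in the parentheses add up to at most $\ell'-f/\Lambda\le0$. Therefore
$$\sup_{(0,1)}\int_{B^{j+1}}w_j^2+\int_0^1\|w_j\|^p_{W^{s,p}(B^{j+1})}\le Cb^jk^pZ_j .$$
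Since $w_j\ge2^{-j-2}k$ where $w_{j+1}>0$, (2.1) gives $Z_{j+1}\le Cb^jk^{(p-2)\kappa}Z_j^{1+\kappa}$. As $Z_0\le|B_1|$ and $k\le\varepsilon$, we get $Z_j\to0$ for small $\varepsilon$. Thus $u\ge\ell-k/2$ in $B_{1/2}\times(0,1)$, and by continuity $u(\cdot,1)\ge k/2$ in $B_{1/2}$. ∎

## 4. Estimates at the level of mass

**Lemma 4.1.** *There is $\beta>0$, depending only on the data, with the following properties. Let $0<\tau\le1$ and $[0,\tau]\subset I$.*

(i) *Let $u$ be a subsolution in $B_1\times I$ with $\int_{B_1}u_+(\cdot,0)\le1$ and $\int_0^\tau\int u_+^{p-1}(1+|y|)^{-N}\le1$. Then*
$$\int_0^\tau\!\int_{B_{1/2}}u_+^{p-1}+\int_0^\tau\!\iint_{B_{1/2}\times B_{1/2}}\frac{|u_+(x,t)-u_+(y,t)|^{p-1}}{|x-y|^{N-1}}\le C\tau^\beta .$$

(ii) *Let $u\ge0$ on $\mathbb R^n\times I$ be a supersolution in $B_1\times I$ with $\int_{B_1}u(\cdot,\tau)\le1$ and $\int_0^\tau\int_{B_1}u^{p-1}\le1$. Then $\sup_{(0,\tau)}\int_{B_{1/2}}u\le C$.*

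(iii) *Let $\tau=1$, and let $u$ be a subsolution in $B_1\times I$ with $\int_0^1\int_{|y|>\theta}u_+^{p-1}|y|^{-N}\le1$. Then $\int_{1/2}^1\int_{B_\theta}u_+^{p-1}\le C_\theta$.*

*Proof.* In cases (i) and (ii) set $\theta=\frac12$. For $\gamma>0$ put
$$q=p-1-\gamma+\kappa,\qquad q_1=(1+\gamma)(p-1),\qquad \vartheta=\frac{q_1-(p-1)}{q-(p-1)} .$$
Fix $\gamma<p-2$ so small that $q_1<q$ and
$$\omega:=\max\{\vartheta(1+\kappa),\ (p-1-\gamma)^{-1}\}<1.$$

Let $v=1+u_+$, $\sigma_0=\frac{1+2\theta}3$ and $\sigma_1=\frac{2+\theta}3$. For $\sigma\in[\sigma_0,\sigma_1]$ define:

- in cases (i) and (ii), $I_\sigma=(0,\tau)$ and $S_\sigma=B_\sigma\times I_\sigma$;
- in case (iii), $I_\sigma=(1-\sigma,1)$ and $S_\sigma=(B_\sigma\setminus B_\theta)\times I_\sigma$.

In every case $\iint_{S_\sigma}v^{p-1}\le C$. Put $Q_\sigma=B_\sigma\times I_\sigma$ and
$$E(\sigma)=\sup_{I_\sigma}\int_{B_\sigma}v+\int_{I_\sigma}\iint_{B_\sigma\times B_\sigma}\frac{|v_x-v_y|^p}{\max\{v_x,v_y\}^{1+\gamma}\,|x-y|^N}.$$
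Then $|B_{1/2}|\le E(\sigma)<\infty$. We claim that $E(\sigma_0)\le C_\theta$.

*Step 1: embedding.* The function $V=v^{(p-1-\gamma)/p}$ satisfies
$$|V_x-V_y|^p\le|v_x-v_y|^p\max\{v_x,v_y\}^{-1-\gamma}.$$
Averaging $V_x^p\le2^p|V_x-V_y|^p+2^pV_y^p$ over $y\in B_{\sigma_0}\setminus B_\theta$ therefore gives $\int_{I_\sigma}\|V\|^p_{W^{s,p}(B_\sigma)}\le C_\theta E(\sigma)$. By (2.1),
$$\iint_{Q_\sigma}v^q\le C_\theta E(\sigma)^{1+\kappa}. \tag{4.1}$$
Interpolate between the exponents $p-1$ and $q$ on $S_\sigma$, and use Hölder's inequality with the bound for $\iint V^p$ on $Q_\sigma$. This yields
$$\iint_{S_\sigma}v^{q_1}+\iint_{Q_\sigma}v\le C_\theta E(\sigma)^\omega. \tag{4.2}$$

*Step 2: testing.* Let $\sigma<\sigma'$, $d=\sigma'-\sigma$ and $\phi=\chi(x)\zeta(t)$. Here $\chi=1$ on $B_\sigma$ and $\chi$ is supported in $B_{\sigma+d/2}$. In cases (i) and (ii), $\zeta\equiv1$. In case (iii), $\zeta(1-\sigma')=0$ and $\zeta=1$ on $I_\sigma$. All derivatives are bounded by $C/d$.

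For a subsolution use (2.2) with $\ell=0$ and $\psi(z)=1-(1+z_+)^{-\gamma}$, starting at the left endpoint of $I_{\sigma'}$. Note that $\Psi(u)\le u_+$ and $v\le C(1+\Psi(u))$.

Consider $x,y\in B_{\sigma'}$ with $u_x>u_y$, and put $D=v_x-v_y$. Then $\psi(u_x)-\psi(u_y)\ge\gamma Dv_x^{-1-\gamma}$. Also $u_x-u_y\ge D$, with equality unless $\psi(u_y)=0$. By (2.3) and Young's inequality,
$$(u_x-u_y)^{p-1}\big(\psi(u_x)\phi_x^p-\psi(u_y)\phi_y^p\big)\ge\frac\gamma2\,\frac{D^p\bar\phi^p}{v_x^{1+\gamma}}-Cv_x^{q_1}(\phi_y-\phi_x)_+^p. \tag{4.3}$$
The error term vanishes when $x\in B_\sigma$, because $\phi(\cdot,t)$ is maximal there. It therefore involves only the values of $v$ on $S_{\sigma'}$. This is why (iii) needs no interior information.

Since $0\le\psi\le1$, pairs with one point outside $B_{\sigma'}$ contribute at least $-Cd^{-N}$ in total. We obtain
$$E(\sigma)\le Cd^{-C}\Big(1+\iint_{S_{\sigma'}}v^{q_1}+\iint_{Q_{\sigma'}}v\Big). \tag{4.4}$$

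In case (ii) use the reverse of (2.2) with $\ell=0$, $t_2=\tau$ and $\psi(z)=1+(1+z_+)^{-\gamma}$. Then $u\le\Psi(u)\le2u$, so
$$\int u(\cdot,t_1)\phi^p-\int_{t_1}^\tau\mathcal E_t(u,\psi(u)\phi^p)\,dt\le2 .$$
Now $\psi$ is decreasing. By (2.3) with $x$ and $y$ interchanged, the negative of the left side of (4.3) is at least
$$\tfrac\gamma2D^p\bar\phi^pv_x^{-1-\gamma}-Cv_x^{q_1}|\phi_x-\phi_y|^p.$$
A pair with $y\notin B_{\sigma'}$ contributes at least $-2u_x^{p-1}\phi_x^pK$ to the integrand of $-\mathcal E_t$. So (4.4) holds in this case too.

*Step 3: conclusion.* By (4.2), (4.4) and Young's inequality, $E(\sigma)\le\frac12E(\sigma')+C_\theta d^{-C}$. The iteration lemma gives $E(\sigma_0)\le C_\theta$. This proves (ii), and (iii) follows from (4.1).

In case (i), (4.1) and Hölder's inequality give $\iint_{Q_{\sigma_0}}v^{q_1}\le C\tau^{1-q_1/q}$, which bounds the first integral. By Hölder's inequality and $p>\alpha$, the second is at most
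$$CE(\sigma_0)^{(p-1)/p}\Big(\iint_{Q_{\sigma_0}}v^{q_1}\Big)^{1/p}.$$
Take $\beta=(1-q_1/q)/p$. ∎

If $u\ge0$ is a solution satisfying the hypotheses of (i), and $\varphi\in C_c^\infty(B_{1/4})$, then the equation and (i) give
$$\Big|\int u(\cdot,\tau)\varphi-\int u(\cdot,0)\varphi\Big|\le C\|\varphi\|_{C^1}\Big(\tau^\beta+\int_0^\tau\!\int\frac{u^{p-1}}{(1+|y|)^N}\Big). \tag{4.5}$$

## 5. Intrinsic radii

This section does not use the equation. For a measure $m$ put
$$Pm(x,\sigma)=\int\frac{dm(y)}{(\sigma+|x-y|)^N},\qquad\sigma>0 .$$
Let $\mathcal M$ be the set of nonzero measures with $Pm(0,1)<\infty$. For $m\in\mathcal M$, the function $Pm(x,\cdot)$ is positive, continuous and decreasing. Hence there is a unique $r_m(x)>0$ with
$$Pm(x,r_m(x))=r_m(x)^a .$$
By monotonicity, for every $\sigma>0$,
$$r_m(x)^a\le\max\{\sigma^a,\ Pm(x,\sigma)\}. \tag{5.1}$$
In particular $r_m\le r_{m'}$ if $m\le m'$, and $r_{Am}^a\le Ar_m^a$ if $A\ge1$.

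**Lemma 5.1.** *Let $m\in\mathcal M$, $r=r_m$ and $D(x,y)=r(x)+|x-y|$.*

(a) *The function $r$ is $1$-Lipschitz, and $r(y)^{N+a}\le r(x)^aD(x,y)^N$.*

(b) *For every $x$, $\int r(y)^{\alpha+a}D(x,y)^{-N}dy\le Cr(x)^a$.*

(c) *Let $m'$ be a measure and $S$ a Borel set such that $m'(B_{r(y)/2}(y))\le\varepsilon\,r(y)^{N+a}$ for all $y\in S$. Then $P(\mathbf 1_Sm')(x,r(x))\le C\varepsilon\,r(x)^a$ for every $x$.*

*The constants do not depend on $m$.*

*Proof.* (a) Write $D=D(x,y)$. The triangle inequality gives $Pm(y,D)\le Pm(x,r(x))\le D^a$. So $r(y)\le D$, which is the Lipschitz bound. Consequently, for every $z$,
$$r(x)+|x-z|\le D+|y-z|\le\frac D{r(y)}\big(r(y)+|y-z|\big).$$
Raising to the power $-N$ and integrating against $m$ gives $r(y)^a\le(D/r(y))^Nr(x)^a$.

(b) Put $\eta=\alpha a/(N+a)>0$. By (a), $r(y)^\alpha\le r(x)^\eta D(x,y)^{\alpha-\eta}$. Hence, for every $x$,
$$\int\frac{r(y)^\alpha}{D(x,y)^N}dy\le r(x)^\eta\int\frac{dy}{(r(x)+|x-y|)^{n+\eta}}=C. \tag{5.2}$$
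We have $D(x,z)\le D(x,y)+D(y,z)$ and $D(z,y)\le2D(y,z)$. Therefore
$$D(x,y)^{-N}D(y,z)^{-N}\le C\,D(x,z)^{-N}\big(D(x,y)^{-N}+D(z,y)^{-N}\big).$$
Insert $r(y)^a=\int D(y,z)^{-N}dm(z)$ and use (5.2) at $x$ and at $z$:
$$\int\frac{r(y)^{\alpha+a}}{D(x,y)^N}dy=\iint\frac{r(y)^\alpha\,dy\,dm(z)}{D(x,y)^ND(y,z)^N}\le C\int\frac{dm(z)}{D(x,z)^N}=Cr(x)^a .$$

(c) By monotone convergence we may assume that $S$ is bounded. Vitali's lemma gives disjoint balls $B_i=B_{r(y_i)/10}(y_i)$, with $y_i\in S$, such that the balls $5B_i$ cover $S$. On $5B_i$, part (a) gives $r\asymp r(y_i)$ and $D(x,\cdot)\asymp D(x,y_i)$. Thus
$$\int_S\frac{dm'(y)}{D(x,y)^N}\le C\varepsilon\sum_i\frac{r(y_i)^{N+a}}{D(x,y_i)^N}\le C\varepsilon\sum_i\int_{B_i}\frac{r(y)^{\alpha+a}}{D(x,y)^N}dy ,$$
and (b) applies. ∎

**Lemma 5.2.** *Let $\mu\ne0$ be admissible, $\rho=\rho_\mu(\cdot,1)$ and $\nu=\rho^\alpha\mu$. Then $\nu\in\mathcal M$, and the following hold.*

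(a) *If $0<\delta\le1$, $m\in\mathcal M$ and $\nu\le\delta^{p-1}m$, then $\mu(B_{2\sigma}(y))\le C_1\delta\sigma^{n+a}$ whenever $\sigma\ge r_m(y)$. Here $C_1\ge1$ depends only on the data.*

(b) *For every $t>0$, we have $\rho_\mu(\cdot,t)\le C(t)\,r_\nu$ and $\rho_\mu(\cdot,t)^\alpha\mu\in\mathcal M$.*

(c) *For every $x$, $U_\mu(x,1)\asymp r_\nu(x)^a$.*

*Proof.* We first note that
$$\mu\big(\{\rho\le\ell\}\cap B_\sigma(y)\big)\le C\ell^a\sigma^n\qquad(0<\ell\le\sigma). \tag{5.3}$$
Indeed, this set is covered by $C(\sigma/\ell)^n$ balls of radius $2\ell$ centered in it. By the definition of $\rho$, each has measure at most $(2\ell)^{n+a}$. In particular $\rho>0$ $\mu$-a.e., so $\nu\in\mathcal M$.

(a) Take $\ell=\delta^{1/a}\sigma$. We have $m(B_{2\sigma}(y))\le(3\sigma)^NPm(y,\sigma)\le3^N\sigma^{N+a}$. Since $\alpha/a=p-2$, (5.3) gives
$$\mu(B_{2\sigma}(y))\le C\ell^a\sigma^n+\ell^{-\alpha}\nu(B_{2\sigma}(y))\le C\delta\sigma^{n+a}.$$

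(b) Choose $\delta\le1$ with $C_1\delta\le t^{-1/(p-2)}$, and let $m=\delta^{1-p}\nu$. By (a), $\rho_\mu(\cdot,t)\le r_m\le C(t)r_\nu$. Part (a) with $\delta=1$ also gives $\mu(B_{r_\nu(y)}(y))\le Cr_\nu(y)^{n+a}$. Hence Lemma 5.1(c) applies with $m=\nu$ and $m'=\rho_\mu(\cdot,t)^\alpha\mu$, and shows that $m'\in\mathcal M$.

(c) Let $r=r_\nu(x)$. By (b) and Lemma 5.1(a), $\rho(y)\le C(r+|x-y|)$. So $U_\mu(x,1)\ge cP\nu(x,r)=cr^a$.

Conversely, the set $\{\rho>r\}$ contributes at most $P\nu(x,r)=r^a$ to $U_\mu(x,1)$. By (5.3), the set $\{\ell/2<\rho\le\ell\}$ contributes at most
$$C\sum_{i\ge0}\ell^\alpha(2^i\ell)^{-N}\,\ell^a(2^i\ell)^n\le C\ell^a .$$
Sum over $\ell=2^{-j}r$, $j\ge0$. ∎

By (b), admissibility is invariant under rescaling. By (c) and scaling, $U_\mu\le CU_{\mu'}$ for admissible $\mu\le\mu'$. Combining (c), (5.1) and scaling, we get for every $\sigma>0$
$$U_\mu(x,t)\le C\max\Big\{(\sigma^\alpha/t)^{1/(p-2)},\ P\big(\rho_\mu(\cdot,t)^\alpha\mu\big)(x,\sigma)\Big\}. \tag{5.4}$$
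If $\mu$ has finite mass $M$, then $\rho_\mu(\cdot,t)\le\sigma:=(M^{p-2}t)^{1/\lambda}$. With this $\sigma$, (5.4) proves (1.5).

## 6. Proof of Theorem 1

Rescale so that $R=t=1$. Then $H=1$ and $T>1$. Write
$$g_\tau(y)=\int_0^\tau u_+(y,t')^{p-1}dt',\qquad g=g_1,\qquad \nu=\rho_\mu(\cdot,1)^\alpha\mu,\qquad U=U_\mu(\cdot,1).$$
We identify $g_\tau$ with the measure $g_\tau\,dy$. Throughout, $x$ is a Lebesgue point of $u(\cdot,1)$.

### Proof of (a)

Assume $\mathcal T<\infty$ and let $k=2+\mathcal T$. The function $\tilde u(y,\tau)=k^{-1}u(y,1+k^{2-p}(\tau-1))$ satisfies the hypothesis of Lemma 4.1(iii). Hence
$$\int_{1/2}^1\int_{\mathbb R^n}\frac{\tilde u_+^{p-1}}{(1+|y|)^{N}}\le C_\theta.$$
For $x\in B_\theta$, apply Proposition 3.1(a) on $B_{1-\theta}(x)$ with initial time $\frac12$. It gives $\tilde u(x,1)\le C_\theta$, that is, $u(x,1)\le C_\theta(2+\mathcal T)$. ∎

### Proof of (b)

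We may assume $\mathcal T<\infty$, so that $Pg(0,1)<\infty$. We may also assume $\mu\ne0$: otherwise replace $\mu$ by $\varepsilon\delta_0$ and let $\varepsilon\to0$, using (1.5).

Fix $x\in B_\theta$ and put $\theta'=(1+\theta)/2$. For a small $\delta\le1/(2C_1)$, to be chosen, set
$$m_\tau=\delta^{-1}g_\tau+\delta^{1-p}\nu,\qquad r_\tau=r_{m_\tau}\qquad(0\le\tau\le1).$$
Define $r_*\in(0,1)$ by $3^Nr_*^a=((1-\theta)/4)^{N+a}$.

*Step 1. If $r_\tau(x)\le r_*$, then*
$$r_\tau(x)^a\le C_\theta\big(U(x)+\mathcal T\big). \tag{6.1}$$

Since $r_0^a\le\delta^{1-p}r_\nu^a$, Lemma 5.2(c) shows that (6.1) holds for $\tau=0$ with no assumption. So let $\tau>0$.

Take $y\in B_{\theta'}$ and write $r=r_\tau(y)$. Lemma 5.1(a) gives $r\le(1-\theta)/4$, so $B_{2r}(y)\subset B_1$. By the definition of $r$ and Lemma 5.2(a),
$$Pg_\tau(y,r)\le\delta r^a,\qquad \mu(B_{2r}(y))\le C_1\delta r^{n+a}.$$
Put $k=2C_1\delta r^a$. Then $\int_{B_r(y)}u_+(\cdot,t_1)\le kr^n$ for all small $t_1>0$.

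After rescaling with $(y,r,k)$, the interval $(t_1,\tau)$ has length at most $(2C_1\delta)^{p-2}\le1$, and Lemma 4.1(i) applies. Scaling back and letting $t_1\downarrow0$, we obtain
$$g_\tau(B_{r/2}(y))\le C\delta^{(p-2)\beta}kr^N\le C\delta^{1+(p-2)\beta}r^{N+a}.$$
This holds for every $y\in B_{\theta'}$. Lemma 5.1(c) therefore yields
$$P(\mathbf 1_{B_{\theta'}}g_\tau)(x,r_\tau(x))\le C\delta^{1+(p-2)\beta}r_\tau(x)^a,$$
with $C$ independent of $\delta$. Fix $\delta$ so that $C\delta^{(p-2)\beta}\le\frac12$.

The complement of $B_{\theta'}$ contributes at most $C_\theta\mathcal T$ to $Pg_\tau(x,r_\tau(x))$. Since $r_\tau\ge r_\nu$, we also have $P\nu(x,r_\tau(x))\le r_\nu(x)^a\le CU(x)$. Thus
$$r_\tau(x)^a=Pm_\tau(x,r_\tau(x))\le\tfrac12r_\tau(x)^a+C_\theta\mathcal T+CU(x),$$
which proves (6.1).

*Step 2.* Suppose first that the right side of (6.1) is less than $r_*^a$. Then $r_0(x)<r_*$.

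The function $\tau\mapsto r_\tau(x)$ is continuous, because $\sigma^a-Pm_\tau(x,\sigma)$ is continuous in $\tau$ and strictly increasing in $\sigma$. By Step 1 it never equals $r_*$. Hence $r_1(x)<r_*$, and (6.1) holds for $\tau=1$. Proposition 3.1(a) on $B_{r_1(x)}(x)\subset B_1$ gives
$$u(x,1)\le C\big(r_1(x)^a+Pg(x,r_1(x))\big)\le Cr_1(x)^a\le C_\theta\big(U(x)+\mathcal T\big).$$
In this case $U(x)<1$, so this is the required estimate.

In the opposite case, $1\le C_\theta(\min\{U(x),1\}+\mathcal T)$, and the estimate follows from (a). ∎

### Proof of (c)

We first bound the initial mass in terms of $g$.

**Lemma 6.1.** *There is $C_2\ge1$ with the following property. Let $u\ge0$ on $\mathbb R^n\times(0,T)$, $T>1$, be a supersolution in $B_\sigma(y)\times(0,T)$. If $g\in\mathcal M$ and $\sigma\ge C_2r_g(y)$, then*
$$\limsup_{t\downarrow0}\int_{B_{\sigma/2}(y)}u(\cdot,t)\le C\Big(\frac{r_g(y)}\sigma\Big)^{\frac a{p-1}}\sigma^{n+a}\le\Big(\frac\sigma2\Big)^{n+a}.$$

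*Proof.* Let $r=r_g(y)\le\sigma$. Then $g(B_\sigma(y))\le(2\sigma)^Nr^a$. So there is $\tau\in(0,1)$ with $\int_{B_\sigma(y)}u(\cdot,\tau)^{p-1}\le(2\sigma)^Nr^a$. Put
$$k=C_3(\sigma^\alpha r^a)^{1/(p-1)}=C_3\,\sigma^a(r/\sigma)^{a/(p-1)}\ \ge\ C_3r^a .$$
For $C_3$ large we have $g(B_\sigma(y))\le k\sigma^N$ and, by Hölder's inequality, $\int_{B_\sigma(y)}u(\cdot,\tau)\le k\sigma^n$. For $C_2$ large we also have $k\le\sigma^a$.

Rescale with $(y,\sigma,k)$, apply Lemma 4.1(ii) on $(t_1,\tau)$, and let $t_1\downarrow0$. This gives $\sup_{(0,\tau)}\int_{B_{\sigma/2}(y)}u\le Ck\sigma^n$, which is the first inequality. The second follows on enlarging $C_2$. ∎

Now let $x\in B_1$. If $g=0$, then $\mu=0$ and $\mathcal T=0$, and there is nothing to prove. If $Pg(0,1)=\infty$, Proposition 3.1(b) gives $u(x,1)\ge c$.

So let $g\in\mathcal M$ and $r=r_g$. Proposition 3.1(b) with radius $\min\{1,r(x)\}$ gives
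$$u(x,1)\ge c\min\{1,r(x)^a\}.$$
It therefore suffices to prove $U(x)+\mathcal T\le Cr(x)^a$ when $r(x)\le c_0$, for a small constant $c_0<1$.

First, $\mathcal T\le CPg(x,1)\le Cr(x)^a$. To bound $U(x)$ we may assume $\mu\neq0$.

By Lemma 5.1(a), $r^{N+a}\le3^Nc_0^a$ on $B_1$. For $c_0$ small we thus have $C_2r\le1$ on $B_1$. The hypothesis on $\mu$ implies $\mu(B)\le\liminf_{t\downarrow0}\int_Bu(\cdot,t)$ for open balls $B\subset B_2$.

Cover $B_1$ by a bounded number of balls $B_{1/2}(y)$, $y\in B_1$, and apply Lemma 6.1 with $\sigma=1$. After decreasing $c_0$, this gives $\mu(\mathbb R^n)\le2^{-n-a}$. Using this bound for $\sigma>\frac12$, and Lemma 6.1 for smaller radii, we obtain
$$\mu(B_\sigma(y))\le\sigma^{n+a}\qquad\text{for all }y\in B_1\text{ and }\sigma\ge C_2r(y)/2 .$$
Consequently $\rho_\mu(\cdot,1)\le C_2r$ on $B_1$. Since $\mu$ is carried by $B_1$ and $r$ is $1$-Lipschitz,
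$$\nu(B_{r(y)/2}(y))\le Cr(y)^{N+a}\qquad(y\in B_1).$$
Lemma 5.1(c) gives $P\nu(x,r(x))\le Cr(x)^a$. By (5.4), $U(x)\le Cr(x)^a$. ∎

## 7. Proof of Theorem 3

### Proof of (a)

By scaling, it suffices to treat $t=1<T$. We may assume that $g=\int_0^1u^{p-1}dt$ is nonzero.

If $Pg(0,1)=\infty$, Proposition 3.1(b) would give $u(\cdot,1)\ge c\sigma^a$ on $B_{\sigma/2}$ for every $\sigma$, which is impossible. So $g\in\mathcal M$. By Lemma 6.1, the mass of $u(\cdot,t)$ in each ball stays bounded as $t\downarrow0$.

Let $\varphi\in C_c^\infty(B_{\sigma/4})$, and rescale with $(0,\sigma,k)$ for a fixed large $k$. The hypotheses of Lemma 4.1(i) then hold on $(t_1,t_2)$ for all sufficiently small $0<t_1<t_2$. By (4.5), $\int u(\cdot,t)\varphi$ is Cauchy as $t\downarrow0$. Together with the mass bound, this shows that $u(\cdot,t)$ converges vaguely to a measure $\mu$.

For $R\in\mathbb N$, the measure $\mu_R=\mathbf 1_{B_R}\mu$ satisfies the hypotheses of Theorem 1(b) and (c), with $\theta=\frac12$. Put $\nu_R=\rho_{\mu_R}(\cdot,1)^\alpha\mu_R$.

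Since $H=R^a\to\infty$, Theorem 1(c) gives $U_{\mu_R}(x,1)\le Cu(x,1)$ for a.e. $x$ and all $R$ large, depending on $x$. By Lemma 5.2(c), it follows that
$$P\nu_R(x,\sigma)\le\sigma^a\qquad\text{whenever }\sigma^a>Cu(x,1).$$
Now $\rho_{\mu_R}\uparrow\rho_\mu$, so by monotone convergence the same bound holds for $\rho_\mu(\cdot,1)^\alpha\mu$. Hence $\mu$ is admissible, and (5.4) gives $U_\mu(x,1)\le Cu(x,1)$.

Finally, Theorem 1(b) and $U_{\mu_R}\le CU_\mu$ give
$$u(x,1)\le CU_\mu(x,1)+C\int_{|y|>R/2}\frac{g(y)}{|y|^N}dy\qquad\text{for a.e. }x\in B_{R/2}.$$
The last term tends to $0$ as $R\to\infty$. ∎

### Proof of (b)

*Approximation.* Let $f_j\in C_c^\infty$ be the mollification of $\mathbf 1_{B_j}\mu$ at scale $1/j$, with a nonnegative mollifier.

Since $p>2$, the expression $\|\cdot\|_{L^2}+[\,\cdot\,]_{W^{s,p}}$ is an equivalent norm on $L^2(\mathbb R^n)\cap W^{s,p}(\mathbb R^n)$. On this space $\mathcal E_t$ defines monotone, hemicontinuous operators of growth $p-1$, measurable in $t$ and coercive for the seminorm. By [Sh, Proposition III.4.1], there is a solution
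$$u_j\in C([0,\infty);L^2)\cap L^p_{\rm loc}([0,\infty);W^{s,p}),\qquad u_j(\cdot,0)=f_j.$$
Testing with $(u_j)_-$ shows that $u_j\ge0$.

*A common majorant.* If $|y-z|\le1$ and $\sigma\ge1$, then $f_j(B_\sigma(y))\le\mu(B_{3\sigma}(z))$. Hence
$$\rho_{f_j}(y,t)\le1+\rho_\mu(z,3^\lambda t).$$
Fix $T\ge1$ and put
$$m=\big(1+\rho_\mu(\cdot,3^\lambda T)\big)^\alpha\mu+C\,dy,\qquad r=r_m,$$
with $C$ so large that $r\ge1$. We have $m\in\mathcal M$: use (5.3) on the set $\{\rho_\mu(\cdot,1)\le1\}$, together with Lemma 5.2(b).

For $t\le T$, Fubini's theorem gives
$$P\big(\rho_{f_j}(\cdot,t)^\alpha f_j\big)(x,r(x))\le2^NPm(x,r(x))=2^Nr(x)^a.$$
By part (a) and (5.4),
$$u_j(x,t)\le C\big(1+t^{-1/(p-2)}\big)\,r(x)^a\qquad(0<t\le T). \tag{7.1}$$
Moreover, $\int r^{a(p-1)}(1+|y|)^{-N}dy<\infty$ by Lemma 5.1(b).

*Passage to the limit.* Let $B$ be a ball and $J\Subset(0,\infty)$ an interval. By (7.1) and the rescaled form of (2.4), $u_j$ is bounded in $L^p(J;W^{s,p}(B))$. The same holds for larger balls, so the equation bounds $\partial_tu_j$ in $L^{p'}(J;W_0^{s,p}(B)^*)$. By the Aubin–Lions lemma and a diagonal argument, a subsequence converges a.e. in $\mathbb R^n\times(0,\infty)$ to some $u\ge0$.

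The functions
$$|u_j(x,t)-u_j(y,t)|^{p-2}\big(u_j(x,t)-u_j(y,t)\big)\,|x-y|^{-N/p'}$$
are bounded in $L^{p'}(B\times B\times J)$ and converge a.e., hence weakly. The remaining terms of the weak formulation converge by (7.1) and dominated convergence. So $u$ satisfies the weak formulation.

The bounds on $u$ and $\partial_tu$, applied after multiplication by a spatial cutoff, give $u\in C((0,\infty);L^2_{\rm loc})$. Thus $u$ is a solution.

*The initial trace.* Take $T=1$ above, and let $g_{j,\tau}=\int_0^\tau u_j^{p-1}dt$. Apply Proposition 3.1(b) at time $1$ on $B_{Ar(y)}(y)$, and compare with (7.1) near $y$. For a large constant $A$ this gives $Pg_{j,1}(y,Ar(y))\le Cr(y)^a$. Hence
$$Pg_{j,1}(y,r(y))\le Cr(y)^a.$$
By Lemma 5.2(a) with $\delta=1$,
$$f_j(B_{r(y)}(y))\le\mu(B_{2r(y)}(y))\le C_1r(y)^{n+a}.$$
Rescale with $(y,r(y),Cr(y)^a)$ and use Lemma 4.1(i), starting from times $t_1\downarrow0$. For all $\tau\le c$, $j$ and $y$, this yields
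$$g_{j,\tau}(B_{r(y)/2}(y))\le C\tau^\beta r(y)^{N+a}.$$
By Lemma 5.1(c), $Pg_{j,\tau}(0,r(0))\le C\tau^\beta r(0)^a$.

Now let $\varphi\in C_c^\infty(\mathbb R^n)$. Rescale to a ball whose concentric quarter contains the support of $\varphi$, with a large $k$ independent of $j$. Then (4.5) gives
$$\Big|\int u_j(\cdot,\tau)\varphi-\int f_j\varphi\Big|\le C(\mu,\varphi)\,\tau^\beta$$
for all small $\tau$, uniformly in $j$. Let $j\to\infty$ for a.e. $\tau$, and then let $\tau\downarrow0$. It follows that the initial trace of $u$, which exists by part (a), equals $\mu$. ∎
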